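\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathbb V}
\newcommand{\bL}{\mathbb L}
\newcommand{\bW}{\mathbb W}
\newcommand{\bH}{\mathbb H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\sT}{\mathsf T}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SPM}{\mathrm{SPM}}
\newcommand{\GL}{\mathrm{GL}}
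\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\re}{Re}

\title{Theta and Springer correspondences by reduction to the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We give a short proof of the theorem of Ma, Qiu, Yun and Zou that expresses the theta correspondence for unipotent principal series over a finite field through the Springer correspondence. Both sides of their formula are identified with one monomial representation of the Weyl group. On the Springer side, a Fourier transform and a count of Jordan blocks reduce the problem to a Cartan subalgebra, where it becomes a comparison of orientations.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $q$ be an odd prime power. Over $\F_q$, take a split orthogonal space $V_1$ of dimension $2m$ and a symplectic space $V_2$ of dimension $2n$, and put
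\[
G=G_1\times G_2=\mathrm O(V_1)\times\Sp(V_2),\qquad \V=V_1\otimes V_2 .
\]
The main theorem of \cite{MQYZ} describes the unipotent principal series part of the Weil representation of $G(\F_q)$ by means of nilpotent orbits in $\V$. The purpose of this paper is to prove it by a direct computation, for all $m$, $n$ and odd $q$. The same argument covers pairs of general linear groups.

\subsection{The oscillator bimodule}\label{ss:osc}
Choose hyperbolic bases $e_{\pm1},\dots,e_{\pm m}$ of $V_1$ and $f_{\pm1},\dots,f_{\pm n}$ of $V_2$. Order the indices by
\[
0\prec1\prec\dots\prec n\prec-n\prec\dots\prec-1
\]
for $V_2$, and likewise for $V_1$; the index $0$ is added for later use. Let $B=B_1\times B_2$ be the upper triangular Borel subgroup and $T$ the diagonal torus. Let $L_1$ and $L_2$ be the spans of the basis vectors of positive index.

The Weyl group $W=N_G(T)/T$ is a product $\bW_m\times\bW_n$ of groups of signed permutations. Let $t\in\bW_m$ exchange $m$ and $-m$; statements about $t$ are void if $m=0$. Let $S$ consist of the remaining Coxeter generators, namely the transpositions $s_1,\dots,s_{m-1}\in\bW_m$ and the simple reflections of $G_2$. The Hecke algebra $H=H_1\otimes H_2$ of $(G(\F_q),B(\F_q))$ is presented by the braid relations together with
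\begin{equation}\label{eq:quad}
(\sT_s+1)(\sT_s-q)=0\quad(s\in S),\qquad \sT_t^2=1 .
\end{equation}
Lusztig's isomorphism $H\cong\C[W]$ turns a representation $E$ of $W$ into an $H$-module $E(q)$; see Appendix~\ref{app}. As in \cite{MQYZ}, the character $\sgn$ is $-1$ on $S$ and $+1$ on $t$. Twisting an $H$-module by $\sgn$ means pulling it back along $\sT_s\mapsto q-1-\sT_s$, $\sT_t\mapsto\sT_t$.

Let $\omega$ be the Weil representation of $G(\F_q)$ attached to a nontrivial additive character $\psi$. We normalize it as in \cite{MQZ,MQYZ}, so that $G_1(\F_q)$ acts by linear substitutions in the Schr\"odinger model on $\Hom(L_2,V_1)$. The \emph{oscillator bimodule} is the $H$-module $M=\omega^{B(\F_q)}$.

\subsection{Relevant quintuples and the main theorem}
Now use the same notation over $\C$. The moment map is
\[
\mu=(\mu_1,\mu_2):\V\to\fg^*\cong\fg_1\times\fg_2,\qquad \mu(v)(X)=Q_X(v):=\tfrac12\langle Xv,v\rangle .
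\]
Let $\cN_\V$ be the preimage of the nilpotent cone. It consists of finitely many $G$-orbits \cite[\S6]{KP82}.

For a nilpotent $G_i$-orbit $\cO_i$ and an irreducible equivariant local system $\cL_i$ on it, $E_{\cO_i,\cL_i}$ denotes the associated Springer representation, or $0$ if there is none. The trivial local system on the zero orbit gives $\sgn$.

\begin{defn}
A $G$-orbit $\cO\subset\cN_\V$, with images $\cO_i=\mu_i(\cO)$, is \emph{relevant} if
\[
\dim\cO=\tfrac12(\dim\V+\dim\cO_1+\dim\cO_2).
\]
Pick $v\in\cO$. Then $\cL_i$ corresponds to a character $\chi_i$ of the elementary abelian $2$-group $\pi_0(C_{G_i}(\mu_i(v)))$. The quintuple $(\cO,\cO_1,\cL_1,\cO_2,\cL_2)$ is \emph{relevant} if $\cO$ is relevant and $\chi_1\chi_2$ pulls back to the trivial character of $A_v=\pi_0(\mathrm{Stab}_G(v))$. We write $\mathcal R$ for the set of relevant quintuples.
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{MQYZ}}]\label{thm:main}
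As $H_1\otimes H_2$-modules,
\[
M\otimes\sgn\;\cong\bigoplus_{(\cO,\cO_1,\cL_1,\cO_2,\cL_2)\in\mathcal R}E_{\cO_1,\cL_1}(q)\boxtimes E_{\cO_2,\cL_2}(q).
\]
Both sides are multiplicity free. Hence the decomposition is canonical, and the isomorphism is unique up to a scalar on each summand.
\end{thm}

The modules $E_{\cO_i,\cL_i}$ are defined only up to isomorphism, so these scalars are the only ambiguity one could have, and they cannot be removed.

\subsection{Sketch of the proof}
A \emph{signed partial matching} is a map $\sigma:\{\pm1,\dots,\pm m\}\to\{0,\pm1,\dots,\pm n\}$ with $\sigma(-i)=-\sigma(i)$ that takes each nonzero value at most once. Its \emph{rank} $|\sigma|$ is the number of $i>0$ with $\sigma(i)\neq0$. The group $W$ acts on the set $\SPM$ of these maps by $w\sigma=w_2\sigma w_1^{-1}$.

Introduce commuting variables $z_{i,j}=-z_{-i,-j}$, on which $W$ acts through the indices. Let $P$ be the span of the monomials $[\sigma]=\prod_{i>0,\,\sigma(i)\ne0}z_{i,\sigma(i)}$. Thus $P$ is the representation of $W$ with basis $\SPM$ and
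\begin{equation}\label{eq:P}
s[\sigma]=[s\sigma]\quad(s\in S),\qquad
t[\sigma]=\begin{cases}[\sigma]&\text{if }\sigma(m)=0,\\-[t\sigma]&\text{if }\sigma(m)\neq0.\end{cases}
\end{equation}
We compute each side of Theorem~\ref{thm:main} in terms of $P$.

\begin{thm}\label{thm:geom}
As a representation of $W$, the sum $\bigoplus_{\mathcal R}E_{\cO_1,\cL_1}\boxtimes E_{\cO_2,\cL_2}$ is isomorphic to $P\otimes\sgn$.
\end{thm}

\begin{thm}\label{thm:hecke}
As $H$-modules, $M\cong P(q)$ and $M\otimes\sgn\cong(P\otimes\sgn)(q)$.
\end{thm}

\subsubsection{The Springer side}
The sum in Theorem~\ref{thm:geom} is read off from the top cohomology of a Steinberg variety. This is a standard argument in the manner of \cite{BM}, and it is also used in \cite[\S2]{MQYZ}. To find the action of $W$ there, \cite{MQYZ} categorifies two Schr\"odinger models, glues them by a partial Fourier transform, compares $\F_q$ with $\C$, and applies characteristic cycles and Hotta's formula. We need none of these steps.

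Instead we pass to the Grothendieck--Springer sheaf on $\fg$, weighted by the Gauss sums of the forms $Q_X$. Only regular semisimple $X$ contribute to the top degree, and over these $W$ acts by deck transformations. The matchings record which eigenvalues on $V_1$ and $V_2$ cancel, and the sign in \eqref{eq:P} is a sign of orientation.

The use of the Fourier transform in Springer theory goes back to Springer; see \cite{HK,Br}. The closest earlier work is that of Kapon and Shtotland \cite{KS}, who apply it to the Steinberg variety of the cotangent bundle of a spherical variety and then compute convolutions with simple reflections. Here $\V$ has no $G$-stable polarization when $m,n>0$. Our contribution is the treatment of this case by Gauss sums and the reduction to the torus, in Lemmas~\ref{lem:gauss}--\ref{lem:torus}.

\subsubsection{The Hecke side}
Theorem~\ref{thm:hecke} is known. It is the principal series case of a conjecture of Aubert, Michel and Rouquier \cite{AMR}, proved by Pan \cite{Pan} and by Ma, Qiu and Zou \cite{MQZ}. We include a complete proof, which takes about a page in this case. The method of lifting $M$ to a generic module and specializing at $1$ is from \cite{MQZ}, and the indexing by signed partial matchings is from \cite{MQYZ}.

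\subsection{Organization of the paper}
Section~\ref{sec:springer} proves Theorem~\ref{thm:geom}. Section~\ref{sec:hecke} proves Theorem~\ref{thm:hecke} and deduces Theorem~\ref{thm:main}. Section~\ref{sec:GL} treats general linear groups, and Appendix~\ref{app} contains the deformation lemma. No theorem or lemma of \cite{MQYZ} or \cite{MQZ} is assumed. We do not address the results of \cite{MQYZ} on spherical varieties, Hecke categories and $W$-graphs.

\section*{Notation and symbols}
\begin{center}
\begin{tabular}{ll}
\toprule
Notation & Meaning\\
\midrule
$r$, $N$ & $\dim T=m+n$ and $\dim G/B$, so that $\dim\fg=2N+r$\\
$D$, $d$ & $\frac12\dim\V$ and $\dim\fg+D$\\
$z(X)$ & dimension of the centralizer of $X$ in $\fg$\\
$\kappa(X)$ & dimension of the kernel of $X$ on $\V$\\
$\dot w$ & a lift of $w\in W$ to a signed permutation matrix in $G$\\
\bottomrule
\end{tabular}
\end{center}

\section{Relative Springer theory by reduction to the torus}\label{sec:springer}

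This section takes place over $\C$, with the analytic topology, complex coefficients and derived functors. We use the following fact twice. For a complex variety $Y$ of dimension at most $k$, the space $H_c^{2k}(Y)$ is dual to the span of the $k$-dimensional irreducible components. Hence every closed subvariety $Y'$ gives an exact sequence
\begin{equation}\label{eq:top}
0\to H_c^{2k}(Y\setminus Y')\to H_c^{2k}(Y)\to H_c^{2k}(Y')\to0 .
\end{equation}

\subsection{The Steinberg variety and relevant orbits}
Let $\cG$ and $\cS$ be the direct images of the constant sheaves under $G\times^B\fb\to\fg$ and $G\times^B\fb^\perp\to\fg^*$. The Fourier--Sato transform $\cG^\wedge$ is obtained by pulling $\cG$ back to $\{(X,\xi):\re\xi(X)\le0\}$ and pushing forward to $\fg^*$ with compact supports. We need three classical facts.

\begin{enumerate}
\item[(S1)] The stalk $\cG_X$ is the cohomology of the Springer fiber $\cB_X$, which has dimension $\frac12(z(X)-r)$ \cite{St}. The group $W$ acts on the $G$-equivariant complex $\cG$. Over the regular semisimple locus it acts by the deck transformations of $G/T\times\ft_{\rm rs}\to\fg_{\rm rs}$.
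\item[(S2)] $\cG^\wedge\cong\cS[-2(N+r)]$ \cite[Lemma 2.2]{AHJR}. We give $\cS$ the resulting action of $W$.
\item[(S3)] For $X\in\cO_1\times\cO_2$ nilpotent, this action gives an isomorphism of $\pi_0(C_G(X))\times W$-modules
\[
H^{2\dim\cB_X}(\cB_X)\cong\bigoplus_{\chi_1,\chi_2}(\chi_1\chi_2)\boxtimes\big((E_{\cO_1,\cL_1}\boxtimes E_{\cO_2,\cL_2})\otimes\sgn\big).
\]
\end{enumerate}
Since $G\times^B\fb$ is a disjoint union of copies of $G^\circ\times^B\fb$, (S1) and (S2) hold for our disconnected group as they do for $G^\circ$. Statement (S3) is the definition of the Springer correspondence by Fourier transform, which is the one adopted for $\mathrm O(V_1)$ in \cite[Appendix A]{MQYZ}. The twist by $\sgn$ is the normalization that attaches $\sgn$ to the zero orbit; compare \cite[Theorem 1.1]{AHJR}. All representations of $W$ and of the component groups are self-dual, so conventions about duals play no role.

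Put $\St=\V\times_{\fg^*}(G\times^B\fb^\perp)$. By base change $H_c^*(\St)=H_c^*(\V,\mu^*\cS)$, which carries commuting actions of $G$ and $W$.

\begin{prop}\label{prop:St}
We have $\dim\St\le N+D$, and $H_c^{2(N+D)}(\St)^G\cong P$ as representations of $W$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:geom}, given Proposition~\ref{prop:St}]
The variety $\St$ lies over $\cN_\V$. By (S1), the part $\St_\cO$ over an orbit $\cO$ has dimension
\[
\dim\cO+N-\tfrac12(\dim\cO_1+\dim\cO_2).
\]
This equals $N+D$ exactly when $\cO$ is relevant. By \eqref{eq:top}, the representation $H_c^{2(N+D)}(\St)^G$ has a filtration with one quotient $H_c^{2(N+D)}(\St_\cO)^G$ for each relevant $\cO$.

Let $v\in\cO$ and $X=\mu(v)$. Poincar\'e duality on $\cO$ identifies that quotient with the $A_v$-coinvariants of $H^{2\dim\cB_X}(\cB_X)$. By (S3) these are the sum of the modules $(E_{\cO_1,\cL_1}\boxtimes E_{\cO_2,\cL_2})\otimes\sgn$ over the pairs for which $\chi_1\chi_2$ is trivial on $A_v$. The filtration splits because $W$ is finite.
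\end{proof}

The next three subsections prove Proposition~\ref{prop:St}.

\subsection{Fourier transform and Gauss sums}
For a locally closed subvariety $Y\subset\fg$, set
\[
Z_Y=\{(X,v)\in Y\times\V:\re Q_X(v)\le0\},\qquad \bH^i(Y)=H_c^i(Z_Y,\cG),
\]
where $\cG$ is pulled back from $\fg$. Projecting $Z_\fg$ to $\V$, base change and (S2) give a $G\times W$-equivariant isomorphism
\begin{equation}\label{eq:fubini}
\bH^i(\fg)\cong H_c^i(\V,\mu^*\cG^\wedge)\cong H_c^{i-2(N+r)}(\St).
\end{equation}
The degree $2(N+D)$ on the right corresponds to $i=2d$. We compute the left side by projecting to $\fg$ instead. The fibers are described by a topological form of the quadratic Gauss sum.

\begin{lemma}\label{lem:gauss}
Let $Q$ be a quadratic form on $\V$ with radical of dimension $\kappa$, and let $Z=\{\re Q\le0\}$.
\begin{enumerate}
\item $H_c^*(Z)$ is one-dimensional and lies in degree $2D+\kappa$.
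\item Suppose $Q=\sum_\alpha c_\alpha\xi_\alpha\eta_\alpha$, where all $c_\alpha\neq0$ and the $\xi_\alpha,\eta_\alpha$ are part of a linear coordinate system. Define a subspace $U\subset Z$ by setting one of $\xi_\alpha,\eta_\alpha$ equal to zero for each $\alpha$. Then integration over $U$ is an isomorphism $H_c^{2D+\kappa}(Z)\to\C$. It changes sign when the choice is switched for one $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=2D-\kappa$. The real form $\re Q$ has signature $(\rho,\rho)$, so in suitable real coordinates
\[
Z=\{(u_+,u_-,u_0)\in\mathbb R^\rho\times\mathbb R^\rho\times\mathbb R^{2\kappa}:|u_+|\le|u_-|\}.
\]
Forgetting $u_+$ is a proper map whose fibers are closed balls. Hence $H_c^*(Z)\cong H_c^*(\mathbb R^{\rho+2\kappa})$, which is (1).

For (2), rescale so that $c_\alpha=1$, and take $u_\pm=(\xi_\alpha\pm\bar\eta_\alpha)_\alpha$. The projection restricts to a real linear isomorphism on $U$. Its $\alpha$-th coordinate is either $\xi_\alpha$, which preserves the complex orientation, or $-\bar\eta_\alpha$, which reverses it.
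\end{proof}

The radical of $Q_X$ is the kernel of $X$ on $\V$, so the lemma applies to $Q_X$ with $\kappa=\kappa(X)$.

\subsection{Restriction to the regular locus}
Let $\fg'\subset\fg$ be the open set of $X=(X_1,X_2)$ such that each $X_i$ has distinct eigenvalues on $V_i$. These eigenvalues are then nonzero. For any $X\in\fg$, let $h(X)$ be the number of pairs $\pm\lambda\neq0$ of eigenvalues of $X_1\oplus X_2$.

\begin{lemma}\label{lem:count}
If $X\notin\fg'$, then $\delta(X):=z(X)+r-\kappa(X)-2h(X)\ge2$.
\end{lemma}

\begin{proof}
Each of $z,r,\kappa,h$ is a sum of contributions from the pairs $\pm\lambda$ and from $0$. Fix an eigenvalue $\lambda$. Let $a_i$ and $b_i$ be the numbers of Jordan blocks of size at least $i$ and eigenvalue $\lambda$ in $X_1$ and in $X_2$. Write $|a|=\sum a_i$, $|b|=\sum b_i$ and $c_i=a_i-b_i$. We use the usual formulas for centralizer dimensions \cite[\S6.1]{CM}. We also use that the tensor sum of nilpotent blocks of sizes $k$ and $l$ has a kernel of dimension $\min(k,l)$.

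A pair $\pm\lambda\ne0$ contributes $\sum(a_i^2+b_i^2)$ to $z$, $|a|+|b|$ to $r$, $2\sum a_ib_i$ to $\kappa$, and $1$ to $h$. Since $c_i^2\ge|c_i|$, its contribution to $\delta$ is
\begin{equation}\label{eq:nonzero}
\sum c_i^2+|a|+|b|-2\;\ge\;2\max(|a|,|b|)-2 .
\end{equation}
This is nonnegative. It is at least $2$ if $\lambda$ is a repeated eigenvalue of $X_1$ or of $X_2$.

If $0$ is an eigenvalue, its contributions to $z$, $r$ and $\kappa$ are
\[
z_0=\tfrac12\sum\big(a_i^2+(-1)^ia_i+b_i^2-(-1)^ib_i\big),\qquad r_0=\tfrac12(|a|+|b|),\qquad \kappa_0=\sum a_ib_i ,
\]
and $|a|,|b|$ are even. If both are nonzero, then $r_0\ge2$ and $z_0-\kappa_0=\frac12\sum(c_i^2+(-1)^ic_i)\ge0$. If only one is nonzero, then $\kappa_0=0$ and $z_0\ge r_0\ge1$. In both cases $z_0+r_0-\kappa_0\ge2$.

So all contributions are nonnegative, and for $X\notin\fg'$ one of them is at least $2$.
\end{proof}

\begin{lemma}\label{lem:regular}
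The map $\bH^i(\fg')\to\bH^i(\fg)$ is an isomorphism for $i\ge2d$.
\end{lemma}

\begin{proof}
Sort the elements of $\fg\setminus\fg'$ by their Jordan data $(a,b)$ at $0$ and at the pairs $\pm\lambda$, forgetting the values of the $\lambda$. There are finitely many classes. Each is a constructible set on which $z,\kappa,h$ are constant, and is an $h$-parameter family of orbits of dimension $\dim\fg-z$. Stratify $\fg\setminus\fg'$ by locally closed subvarieties $C$, each lying in one class. Then $\dim C\le\dim\fg-z+h$.

The direct image with compact supports of $\cG$ under $Z_C\to C$ has stalks $H^*(\cB_X)\otimes H_c^*(Z_{\{X\}})$. By (S1) and Lemma~\ref{lem:gauss}(1), they lie in degrees at most $(z-r)+(2D+\kappa)$. Therefore $\bH^i(C)$ vanishes when
\[
i>2(\dim\fg-z+h)+(z-r)+(2D+\kappa)=2d-\delta .
\]
By Lemma~\ref{lem:count}, $\bH^i(\fg\setminus\fg')=0$ for $i\ge2d-1$. The long exact sequence of the open set $\fg'$ finishes the proof.
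\end{proof}

\subsection{The computation on the torus}
Put $\ft'=\ft\cap\fg'$. The group $N_G(T)$ acts on $Z_{\ft'}$. Since $T$ is connected, $W$ acts on $H_c^*(Z_{\ft'})$.

\begin{lemma}\label{lem:torus}
We have $H_c^i(Z_{\ft'})=0$ for $i>2(r+D)$, and $H_c^{2(r+D)}(Z_{\ft'})\cong P$.
\end{lemma}

\begin{proof}
Let $X\in\ft'$ act on $e_i$ by $x_i$ and on $f_j$ by $y_j$. In the coordinates $v=\sum v_{i,j}\,e_i\otimes f_j$,
\[
Q_X(v)=\sum_{i>0}\sum_j\pm(x_i+y_j)\,v_{i,j}\,v_{-i,-j}.
\]
Define $\sigma_X(i)=j$ if $x_i+y_j=0$, and $\sigma_X(i)=0$ if there is no such $j$. Then $\sigma_X\in\SPM$ and $\sigma_{wX}=w\sigma_X$.

For each $\sigma\in\SPM$, the set $\ft_\sigma=\{X\in\ft':\sigma_X=\sigma\}$ is a nonempty Zariski open subset of a linear space of dimension $r-|\sigma|$. Every $X\in\ft_\sigma$ has the same kernel $K_\sigma\subset\V$, spanned by the $2|\sigma|$ vectors $e_i\otimes f_{\sigma(i)}$ with $\sigma(i)\neq0$.

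Let $\bL=L_1\otimes V_2$, and consider the complex variety
\[
\Omega=\{(X,v)\in\ft'\times\V:Xv\in\bL\}=\bigsqcup_{\sigma\in\SPM}\Omega_\sigma,\qquad \Omega_\sigma=\ft_\sigma\times(\bL+K_\sigma).
\]
Each $\Omega_\sigma$ is irreducible of dimension $(r-|\sigma|)+(D+|\sigma|)=r+D$. The variety $\Omega$ is closed in $Z_{\ft'}$, and its fiber over each $X$ is a subspace $U$ as in Lemma~\ref{lem:gauss}(2). By base change, restriction $H_c^*(Z_Y)\to H_c^*(\Omega|_Y)$ is an isomorphism for every locally closed $Y\subset\ft'$. This gives the vanishing statement.

Filter $\ft'$ by the $W$-stable open sets $\{|\sigma_X|\le k\}$. By \eqref{eq:top} for $\Omega$, the corresponding long exact sequences for $Z$ are short exact in degree $2(r+D)$. Hence, as representations of $W$,
\[
H_c^{2(r+D)}(Z_{\ft'})\cong\bigoplus_{\sigma\in\SPM}H_c^{2(r+D)}(Z_{\ft_\sigma}),
\]
where $w$ maps the summand $\sigma$ to the summand $w\sigma$. Each summand is a line, whose dual is spanned by the functional $[\sigma]$ of integration over $\Omega_\sigma$.

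Since $\dot w$ is holomorphic, $w[\sigma]$ is integration over $\ft_{w\sigma}\times(\dot w\bL+K_{w\sigma})$. For $s\in S$ we have $\dot s\bL=\bL$, so $s[\sigma]=[s\sigma]$. The subspace $\dot t\bL+K_{t\sigma}$ is obtained from $\bL+K_{t\sigma}$ by switching the choice in the pairs $(v_{m,j},v_{-m,-j})$ with $j\neq(t\sigma)(m)$. There are $2n$ such pairs if $\sigma(m)=0$, in which case $t\sigma=\sigma$, and $2n-1$ otherwise. Applying Lemma~\ref{lem:gauss}(2) in each fiber over $\ft_{t\sigma}$, we get $t[\sigma]=[\sigma]$ in the first case and $t[\sigma]=-[t\sigma]$ in the second.

These are the formulas \eqref{eq:P}, and $P$ is self-dual.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:St}]
By (S1), $\bH^*(\fg')=H_c^*(G\times^TZ_{\ft'})$, with $w$ acting through $[g,u]\mapsto[g\dot w^{-1},\dot wu]$. Project to $G/T$, which has complex dimension $2N$. The cohomology sheaves along the fibers are constant because $T$ is connected. Since $2d=4N+2(r+D)$, Lemma~\ref{lem:torus} gives
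\[
\bH^i(\fg')=0\quad(i>2d),\qquad \bH^{2d}(\fg')\cong H_c^{4N}(G/T)\otimes P,
\]
where $G$ acts on the first factor and $W$ acts on both.

The space $H_c^{4N}(G/T)^G$ is a line. The group $W$ acts trivially on it, since it permutes the components of $G/T$ and preserves their complex orientations. So $\bH^{2d}(\fg')^G\cong P$. By Lemma~\ref{lem:regular} and \eqref{eq:fubini}, we conclude that $H_c^{2(N+D)}(\St)^G\cong P$ and that $H_c^i(\St)=0$ for $i>2(N+D)$. The vanishing forces $\dim\St\le N+D$.
\end{proof}

\section{The Hecke bimodule of the ortho-symplectic pair}\label{sec:hecke}

In this section groups and vector spaces are identified with their sets of $\F_q$-points.

\subsection{The Schr\"odinger model}
Realize $\omega$ on functions $\varphi$ of $x=(x_1,\dots,x_m)\in V_2^m=\Hom(L_1,V_2)$; see \cite{Ge} for this model. The groups $G_2$ and $\GL(L_1)$ act by linear substitutions. The unipotent radical of the stabilizer of $L_1$ acts by multiplication by the functions $\psi(\sum_{i<k}b_{ik}\langle x_i,x_k\rangle)$, with arbitrary $b_{ik}\in\F_q$. The element $\dot t$ exchanging $e_m$ and $e_{-m}$ normalizes $B$, and it acts on $M$ by
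\begin{equation}\label{eq:FT}
(\sT_t\varphi)(x)=q^{-n}\sum_{y\in V_2}\psi(\langle y,x_m\rangle)\,\varphi(x_1,\dots,x_{m-1},y).
\end{equation}
The constant in \eqref{eq:FT} is fixed by the normalization in \S\ref{ss:osc}. Indeed, the indicator function of $L_2^m$ corresponds to a multiple of the delta function at $0\in\Hom(L_2,V_1)$, so $G_1$ fixes it.

Thus $\varphi$ is $B_1$-invariant if and only if it is supported on tuples with isotropic span and depends only on the chain of subspaces $\langle x_1,\dots,x_i\rangle$, $1\le i\le m$. The chains with prescribed dimensions form a partial flag variety of $G_2$. By the Bruhat decomposition, each $B_2$-orbit of chains contains exactly one chain of coordinate subspaces. These are the chains of the tuples
\[
x_\sigma=(f_{\sigma(1)},\dots,f_{\sigma(m)}),\qquad \sigma\in\SPM,\quad f_0:=0 .
\]
Writing $\varphi(\sigma)=\varphi(x_\sigma)$, we identify $M$ with the space of all functions on $\SPM$.

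\subsection{The action of the generators}

\begin{lemma}\label{lem:s}
Let $s\in S$ and $\sigma\in\SPM$. There is a $\tau\in\{\sigma,s\sigma\}$, independent of $q$, such that all $\varphi\in M$ satisfy
\[
(\sT_s\varphi)(\tau)=q\,\varphi(s\tau),\qquad(\sT_s\varphi)(s\tau)=\varphi(\tau)+(q-1)\varphi(s\tau).
\]
\end{lemma}

\begin{proof}
The second formula follows by applying the first to $\sT_s\varphi$ and using \eqref{eq:quad}. For the first, recall that $\sT_s=\sum_{u\in U_\alpha}\omega(u\dot s)$, where $U_\alpha\subset B$ is the root subgroup of $s$.

Suppose $s$ is a simple reflection of $G_2$. The stabilizer of the chain of $x_\sigma$ is a parabolic subgroup containing the diagonal torus, and its set of roots does not depend on $q$. It contains $U_\alpha$ or $U_{-\alpha}$. Take $\tau=\sigma$ in the first case and $\tau=s\sigma$ otherwise. Then $U_\alpha$ fixes the chain of $x_\tau$, so each of the $q$ terms of $(\sT_s\varphi)(\tau)$ equals $\varphi(s\tau)$.

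Suppose $s=s_i$. Choose $\tau$ so that $a=\tau(i)\preceq b=\tau(i+1)$. Then
\[
(\sT_s\varphi)(\tau)=\sum_{c\in\F_q}\varphi(\dots,f_b+cf_a,\,f_a,\dots).
\]
If $a=0$, every tuple in the sum is $x_{s\tau}$. Otherwise $a\prec b$ and $a\neq-b$. Then $B_2$ contains a root element that sends $f_b$ to $f_b+cf_a$ and moves no other basis vector except $f_{-a}$. Since $f_{-a}$ does not occur in $x_{s\tau}$, this element carries $x_{s\tau}$ to the tuple indexed by $c$. Again each term equals $\varphi(s\tau)$.
\end{proof}

To describe $\sT_t$, fix the values $\sigma(1),\dots,\sigma(m-1)$. Let $j_1\prec\dots\prec j_{2p}$ be the nonzero indices different from $\pm\sigma(1),\dots,\pm\sigma(m-1)$, and put $j_0=0$. For $0\le b\le2p$, let $\sigma_b$ be the matching that extends the fixed values by $\sigma_b(m)=j_b$. For $b>0$ we have $t\sigma_b=\sigma_{2p+1-b}$.

\begin{lemma}\label{lem:t}
With the last term omitted when $b=0$,
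\[
(\sT_t\varphi)(\sigma_b)=q^{-p}\Big(\varphi(\sigma_0)+\sum_{a=1}^{2p-b}(q^a-q^{a-1})\varphi(\sigma_a)-q^{2p-b}\varphi(t\sigma_b)\Big).
\]
\end{lemma}

\begin{proof}
Let $I$ be the span of $f_{\sigma(1)},\dots,f_{\sigma(m-1)}$, which has dimension $n-p$. Let $F_a=\langle f_{j_1},\dots,f_{j_a}\rangle$. The function $y\mapsto\varphi(f_{\sigma(1)},\dots,f_{\sigma(m-1)},y)$ is supported on $I^\perp=I\oplus F_{2p}$ and is invariant under translation by $I$. On $F_{2p}$ it is invariant under the Borel subgroup $B_2\cap\Sp(F_{2p})$. So it equals $\varphi(\sigma_0)$ at $0$ and $\varphi(\sigma_a)$ on $F_a\setminus F_{a-1}$.

The sum $\sum_{y\in F_a}\psi(\langle y,f_{j_b}\rangle)$ is $q^a$ if $a+b\le2p$, and $0$ otherwise. Substituting in \eqref{eq:FT} gives the formula.
\end{proof}

\subsection{Specialization and proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hecke}]
By Lemmas~\ref{lem:s} and~\ref{lem:t}, the matrix entries of the generators are Laurent polynomials in $q$ whose coefficients do not depend on $q$. The matrices satisfy the braid relations and \eqref{eq:quad} for infinitely many $q$, hence identically. Replacing $q$ by $\nu^2$, we obtain a module $\mathsf M$ over the generic Hecke algebra, free over $\C[\nu^{\pm1}]$, with $\mathsf M_{\sqrt q}=M$.

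At $\nu=1$ the two lemmas read
\[
(s\varphi)(\sigma)=\varphi(s\sigma),\qquad
(t\varphi)(\sigma)=\begin{cases}\varphi(\sigma)&\text{if }\sigma(m)=0,\\ \varphi(\sigma_0)-\varphi(t\sigma)&\text{if }\sigma(m)\ne0.\end{cases}
\]
In the last case $|\sigma_0|=|\sigma|-1$. So for each $k$, the functions vanishing on all matchings of rank less than $k$ form a subrepresentation. On the associated graded space the term $\varphi(\sigma_0)$ disappears, and the delta functions transform by \eqref{eq:P}. Hence $\mathsf M_1\cong P$.

Lemma~\ref{lem:tits} now gives $M\cong P(q)$. For the second assertion, apply the same lemma to the pullback of $\mathsf M$ along $\sT_s\mapsto\nu^2-1-\sT_s$, $\sT_t\mapsto\sT_t$. Its specializations at $\sqrt q$ and at $1$ are $M\otimes\sgn$ and $P\otimes\sgn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The isomorphism follows from Theorems~\ref{thm:geom} and~\ref{thm:hecke}. It remains to check that $P$ is multiplicity free. The matchings of rank $k$ form a single $W$-orbit, so
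\[
P\cong\bigoplus_{k=0}^{\min(m,n)}\Ind_{\bW_{m-k}\times\Delta\bW_k\times\bW_{n-k}}^{\bW_m\times\bW_n}(1\boxtimes\varepsilon\boxtimes1),
\]
where $\varepsilon$ is $-1$ to the number of sign changes. Label $\Irr(\bW_k)$ by pairs of partitions $(\alpha,\beta)$, so that tensoring with $\varepsilon$ exchanges $\alpha$ and $\beta$. By Pieri's rule, $P$ is the sum of the modules $(\alpha^+,\beta)\boxtimes(\beta^+,\alpha)$. Here $(\alpha,\beta,\alpha^+,\beta^+)$ runs over the quadruples with $|\alpha^+|+|\beta|=m$ and $|\beta^+|+|\alpha|=n$ for which $\alpha^+/\alpha$ and $\beta^+/\beta$ are horizontal strips. Each such module determines its quadruple.
\end{proof}

\section{Hecke bimodules of general linear groups}\label{sec:GL}

In this section $q$ is any prime power, $L_1$ and $L_2$ have dimensions $m$ and $n$, and $G=\GL(L_1)\times\GL(L_2)$. Put $\bL=\Hom(L_1,L_2)$ and $\V=\bL\oplus\bL^*$. Let $M$ be the space of $B(\F_q)$-invariant functions on $\bL(\F_q)$. There are again finitely many orbits in $\cN_\V$ \cite{KP79}, and relevance is defined by the same dimension condition. Centralizers are connected, so no local systems appear.

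\begin{thm}[{\cite[\S2.3 and Theorem 4.1]{MQYZ}}]
We have $M\otimes\sgn\cong\bigoplus_{\cO\text{ relevant}}E_{\mu_1(\cO)}(q)\boxtimes E_{\mu_2(\cO)}(q)$. The summand attached to partitions $\gamma$ of $m$ and $\gamma'$ of $n$ occurs only if $|\gamma_i-\gamma'_i|\le1$ for all $i$. In that case its multiplicity is $\prod_{k\ge1}(1+\#\{i:\gamma_i=\gamma_i'=k\})$.
\end{thm}

\begin{proof}
Now let $P$ be the permutation representation of $W=\mathbb S_m\times\mathbb S_n$ on partial matchings between $\{1,\dots,m\}$ and $\{1,\dots,n\}$. There is no generator $t$.

In Section~\ref{sec:hecke}, drop the isotropy condition. Lemma~\ref{lem:s} holds with the same proof, the root elements being elementary matrices. It gives $\mathsf M_1=P$.

In Section~\ref{sec:springer}, take $\fg'=\fg_{\rm rs}$ and let $h(X)$ count the distinct eigenvalues of $X_1\oplus X_2$. Every eigenvalue, including $0$, then contributes the left side of \eqref{eq:nonzero} to $\delta$. So Lemmas~\ref{lem:count} and~\ref{lem:regular} hold. In Lemma~\ref{lem:torus}, the weights on $\bL$ are the $y_j-x_i$, and $\sigma_X$ matches $i$ with $j$ when $x_i=y_j$. All of $W$ preserves $\bL$, so it permutes the functionals $[\sigma]$ without signs. The rest of the argument is unchanged and proves the first assertion.

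By Pieri's rule, the multiplicity of $(\gamma,\gamma')$ in $P\otimes\sgn$ is the number of partitions $\theta$ for which $\gamma/\theta$ and $\gamma'/\theta$ are both vertical strips. Such a $\theta$ exists only if $|\gamma_i-\gamma_i'|\le1$ for all $i$. Then $\theta_i=\min(\gamma_i,\gamma_i')$ wherever $\gamma_i\neq\gamma_i'$. For each $k\ge1$, one is free to choose how many of the rows with $\gamma_i=\gamma_i'=k$ are shortened, and this gives the product.
\end{proof}

\appendix
\section{Tits' deformation}\label{app}

Let $R=\C[\nu^{\pm1}]$, and let $\mathsf H$ be the generic Hecke algebra over $R$, obtained by replacing $q$ with $\nu^2$ in the presentation of $H$. Lusztig \cite[Theorem 3.1]{Lu} constructs an $R$-algebra homomorphism $\lambda:\mathsf H\to R[W]$ that is the identity at $\nu=1$ and an isomorphism at $\nu=\sqrt q$. For $\mathrm O(V_1)$ one takes his homomorphism in type $D_m$, which commutes with conjugation by $t$, and extends it by $\sT_t\mapsto t$. By definition, $E(q)$ is the pullback of $E$ along $\lambda_{\sqrt q}$. The following lemma is standard.

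\begin{lemma}\label{lem:tits}
If an $\mathsf H$-module $\mathsf N$ is free of finite rank over $R$, then $\mathsf N_{\sqrt q}\cong\mathsf N_1(q)$.
\end{lemma}

\begin{proof}
The set of $\nu\in\C^\times$ at which $\lambda_\nu$ is invertible has finite complement, so it is connected. It contains $1$ and $\sqrt q$. On this set, $\lambda_\nu^{-1}$ makes $\mathsf N_\nu$ a representation of $W$ whose character is continuous in $\nu$. The multiplicities of the irreducible representations are integers depending continuously on $\nu$, so they are constant.
\end{proof}

\end{document}
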